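\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\ev}{\on{ev}}
\newcommand{\lin}{{\on{lin}}}
\newcommand{\wh}{\widehat}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title[A short proof of the quotient theorem]{A short proof of the quotient theorem for double vector bundles and multigraded bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
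Meinrenken classified the quotients of a multigraded bundle in terms of bundles of nilpotent Lie algebras. We give a short proof, in which the inverse function theorem produces the quotient as a global slice. For double vector bundles, we reduce the classification to extending a pair of bilinear maps, and obtain a formula for the quotient map.
\end{abstract}
\maketitle

\section{Introduction}
A double vector bundle, in the sense of Pradines \cite{pra}, is a manifold $D$ with compatible vector bundle structures over two vector bundles $A,B\to M$. By a result of Grabowski and Rotkiewicz \cite{gr1}, compatibility means that the two scalar multiplications commute. The elements projecting to zero in both $A$ and $B$ form a third vector bundle $C\to M$, the \emph{core}.

Unlike a quotient of a vector bundle, a quotient $D\to D''$ cannot be recovered from its kernel $D'$. Meinrenken \cite{mei} located the missing information in the bundle of nilpotent Lie algebras
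\[ \g=\wh{A}\oplus\wh{B}\oplus C\]
formed by the fiberwise vector fields of negative degree. Here $\wh{A}\supseteq B^*\otimes C$ and $\wh{B}\supseteq A^*\otimes C$ are the fat bundles of Gracia-Saz and Mehta \cite{gm}.\medskip

\noindent{\bf Theorem A} \cite[Theorem 4.2]{mei}{\bf .} There is a bijection between the quotients of $D$ and the bigraded Lie subalgebra bundles $\h=\wh{A}'\oplus\wh{B}'\oplus C'\subset\g$ satisfying
\begin{equation}\label{eq:dvbcond}
\wh{A}'\cap(B^*\otimes C)=B^*\otimes C',\qquad \wh{B}'\cap(A^*\otimes C)=A^*\otimes C'.
\end{equation}
With $H=\exp\h$, the quotient is $D''=D/H$ and its kernel is $D'=H\cdot M$.\medskip

In \cite{mei} this is deduced from a theorem on \emph{$n$-graded bundles}, that is, manifolds $E$ with a smooth action of the monoid $(\R^n,\cdot)$. Let $\P$ and $\V$ be the bundles of fiberwise polynomial functions and vector fields on $E\to M$, and $\g\subset\V$ the part of negative degree. A superscript $+$ indicates the elements vanishing along $M$.\medskip

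\noindent{\bf Theorem B} \cite[Theorem 3.2]{mei}{\bf .} Let $\L\subset\V$ be a graded Lie subalgebra bundle with $\P\L\subset\L$. There is a quotient $\pi\colon E\to E''$ for which $\L$ consists of all elements of $\V$ tangent to the fibers of $\pi$ if and only if
\begin{equation}\label{eq:Lcond}\L^+=\P^+\L.\end{equation}
The quotient is then unique. With $H=\exp(\L\cap\g)$, it is $E''=E/H$, and its kernel is $E'=H\cdot M$.\medskip

The proof in \cite{mei} derives the necessity of \eqref{eq:Lcond} from a splitting theorem for exact sequences, established by induction on the rank. For sufficiency, it shows that $\L$ spans a regular distribution, applies the Frobenius theorem, and identifies the leaves with the orbits of $H$, whose action is obtained from a growth estimate for flows. The smoothness of the orbit space is only briefly asserted there. It needs an argument, because the action is in general neither free nor proper. One could supply it using the graded Frobenius theorems of Bursztyn--Cueca--Mehta \cite{bcm} and Grabowska--Grabowski \cite{gg}, or the recent short treatment by Grabowski and L\'opez-Gord\'on \cite{gl}. These are local statements for one grading, so it would remain to adapt them to $n$ gradings and to glue the local leaf spaces.

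In this note, both directions of Theorem B come from one observation: \emph{a morphism with invertible linear approximation is an isomorphism.} Applied to a given quotient, it shows that $\pi$ is the projection of a product. Given $\h=\L\cap\g$, we apply it to
\[ S\oplus F\to E,\qquad (X,y)\mapsto \exp(X)\cdot y,\]
where $S$ is a complement to $\h^+$ in $\h$, and $F\subset E$ is a complement to the orbit directions along $M$. The quotient is then $F$ itself. We need no Frobenius theorem, no estimate for flows, and no gluing of local quotients. The splitting theorem and the tower of affine bundles from \cite{mei} become immediate consequences.

Theorem A is a special case, but it also has a direct proof by linear algebra, given in Section \ref{sec:dvb}. After a choice of decomposition $D=A\oplus B\oplus C$, a subbundle $\h$ satisfying \eqref{eq:dvbcond} amounts to two partially defined bilinear maps from $A\times_M B$ to $C/C'$. It is closed under brackets exactly when they have a common extension $\psi$, and the quotient map is then $(a,b,c)\mapsto([a],[b],[c]-\psi(a,b))$.

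The slice argument is borrowed from Lie theory. Gan and Ginzburg \cite[Lemma 2.1]{gan}, generalizing a theorem of Kostant \cite{kos}, obtain a product decomposition for Slodowy slices by applying the algebraic form of the same observation to an action map. Our map is also a global relative of the composition of commuting flows in the usual proof of the Frobenius theorem, as in \cite{gl}. The use of dilations to pass from a neighborhood of $M$ to all of $E$ is familiar from \cite{gr1,gr2}. From \cite{mei} we keep the setting and the descent on degrees in Lemma \ref{lem:nakayama}, but no result of that paper is assumed.

\section{Multigraded bundles}\label{sec:background}
This section sets up the objects in Theorem B and proves two elementary lemmas.

\subsection{Definitions}
For $k,l\in\Z^n$, write $k<l$ if $k\neq l$ and $k_a\le l_a$ for all $a$. The \emph{total degree} of $k$ is $k_1+\cdots+k_n$.

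Let $E$ be an $n$-graded bundle, with action $\kappa_t$, $t\in\R^n$. The basic example is a negatively graded vector bundle $\bigoplus_{i>0}E^{-i}$ of finite rank, where $\kappa_t$ acts on $E^{-i}$ as $t^i=t_1^{i_1}\cdots t_n^{i_n}$. The one fact we quote from the theory is the local description due to Grabowski and Rotkiewicz \cite{gr1,gr2}: \emph{$M=\kappa_0(E)$ is a submanifold, and locally over $M$ the projection $\kappa_0\colon E\to M$ is equivariantly isomorphic to a negatively graded vector bundle.} Double vector bundles are the case $n=2$ in which only $i=(1,0),(0,1),(1,1)$ occur.

We may assume that $M$ is connected. A \emph{morphism} will be a smooth equivariant map restricting to the identity on $M$.

\subsection{Linear approximation}
The tangent spaces $T_m(E_m)$ to the fibers, at the points $m\in M$, form a negatively graded vector bundle $E_\lin$. A morphism $\varphi\colon E\to F$ induces a map of graded vector bundles $\varphi_\lin\colon E_\lin\to F_\lin$, its \emph{linear approximation}.

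\begin{lemma}\label{lem:ift}
If $\varphi_\lin$ is an isomorphism, then so is $\varphi$.
\end{lemma}
\begin{proof}
On $TE|_M=TM\oplus E_\lin$ we have $T\varphi=\on{id}\oplus\,\varphi_\lin$. Hence each $m\in M$ has an open neighborhood $U\subset E$ on which $\varphi$ is an open embedding. Put $\delta_s=\kappa_{(s,\ldots,s)}$. By equivariance, $\varphi$ maps $\delta_s^{-1}(U)$ diffeomorphically onto $\delta_s^{-1}(\varphi(U))$ for all $s>0$. For small $s$, the first set contains any two given points of $E_m$, and the second contains any given point of $F_m$. So $\varphi$ is a local diffeomorphism and is bijective on every fiber.
\end{proof}

In particular, we recover the known fact that $E\cong E_\lin$. Indeed, over small open subsets of $M$ there are morphisms $E\to E_\lin$ whose linear approximation is the identity. Since $\kappa_t$ is linear on $E_\lin$, a partition of unity on $M$ combines them into a global one, and Lemma \ref{lem:ift} applies. \emph{We may therefore take all our $n$-graded bundles to be graded vector bundles}, keeping in mind that morphisms need not be linear.

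\subsection{Polynomial functions and vector fields}
Let $\P^k_m$ be the space of smooth functions on $E_m$ with $\kappa_t^*f=t^kf$ for all invertible $t$. By Taylor's theorem these are polynomials. Let $\P_m=\bigoplus_k\P_m^k$, and let $\V_m=\bigoplus_k\V^k_m$ be its Lie algebra of derivations, viewed as vector fields on $E_m$. These definitions involve only $\kappa$. For a graded vector bundle they give
\begin{equation}\label{eq:model}\P=\on{Sym}(E^*),\qquad \V=\P\otimes E.\end{equation}
Thus each $\V^k$ has finite rank, the total degrees in $\V$ are bounded below, and
\[\g=\bigoplus_{k<0}\V^k\]
is a finite rank bundle of nilpotent Lie algebras. A \emph{graded Lie subalgebra bundle} of $\V$ is a graded vector subbundle whose fibers are closed under brackets.

Put $\P^+=\bigoplus_{k>0}\P^k$. Evaluation at the points of $M$ is a degree preserving map $\ev\colon\V\to E_\lin$, with kernel $\V^+=\P^+\V$. For a family of subspaces $W\subset\V$ and a point $x\in E_m$, we write
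\[ W^+=W\cap\V^+,\qquad W(x)=\{X(x)\colon X\in W_m\}\subset T_xE_m.\]
Products such as $\P^+W$ denote fiberwise linear spans. We will use the graded Nakayama lemma in the following form.

\begin{lemma}\label{lem:nakayama}
If $W,S\subset\V$ are families of graded subspaces with $W\subset S+\P^+W$, then $W\subset\P S$.
\end{lemma}
\begin{proof}
A homogeneous element of $W$ is, modulo $S$, a sum of terms $fY$ with $f\in\P^+$ and $Y\in W$ homogeneous of smaller total degree. Since total degrees are bounded below, the claim follows by induction.
\end{proof}

\subsection{The group bundle}
Let $G=\exp\g$ be the bundle of simply connected nilpotent Lie groups with Lie algebras $\g_m$. It is $\g$ with the Campbell--Hausdorff product, so a Lie subalgebra bundle $\h\subset\g$ gives a bundle $H=\exp\h$ of closed connected subgroups.

The elements of $\g_m$ lower total degree, so they act nilpotently on the finite-dimensional spaces of polynomials of bounded total degree. Hence $G_m$ acts on $\P_m$, with $\exp X$ acting as the algebra automorphism $e^X$. It therefore acts on $E_m=\Hom_{\on{alg}}(\P_m,\R)$, by
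\begin{equation}\label{eq:action}
f(\exp(X)\cdot x)=\sum_{r\ge 0}\frac{(-1)^r}{r!}(X^rf)(x),\qquad f\in\P_m.
\end{equation}
Thus $\exp X$ acts as the time one flow of $-X$. The sum stops at the total degree of $f$, so the map
\begin{equation}\label{eq:expmap}\g\times_M E\to E,\qquad (X,x)\mapsto\exp(X)\cdot x\end{equation}
is smooth. For $f\in\P^k$, replacing $(X,x)$ by $(\kappa_tX,\kappa_tx)$ multiplies each term of \eqref{eq:action} by $t^k$. Hence \eqref{eq:expmap} is a morphism of $n$-graded bundles. Its linear approximation is $(X,v)\mapsto v-\ev(X)$.

\subsection{Quotient maps}\label{subsec:quot}
A \emph{quotient} of $E$ is a morphism $\pi\colon E\to E''$ that is a surjective submersion, taken up to isomorphism of the target. Its \emph{kernel} is $\pi^{-1}(M)$. Two surjective submersions with the same fibers differ by a unique diffeomorphism, which here is equivariant. So \emph{a quotient is determined by its fibers}.

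Let $\V_\pi\subset\V$ consist of the vector fields tangent to the fibers of $\pi$, that is, the derivations annihilating $\pi^*\P(E'')$. Over each point of $M$, it is a graded Lie subalgebra and a $\P$-submodule. Put
\[\h_\pi=\V_\pi\cap\g,\qquad H_\pi=\exp\h_\pi.\]
By \eqref{eq:action}, $H_\pi$ preserves each fiber of $\pi$.

\begin{remark}
The submersion property is implicit in \cite{mei}. Without it, uniqueness in Theorem B would fail: the bijective morphism $x\mapsto x^3$, between lines of degrees $-1$ and $-3$, has $\V_\pi=0$, as does the identity. For a surjective morphism of double vector bundles whose kernel is a double subvector bundle, the property is automatic (Lemma \ref{lem:normal}).
\end{remark}

\section{Quotients of multigraded bundles}\label{sec:quot}

\subsection{Product decompositions}
We first show that every quotient is the projection of a product.

\begin{proposition}\label{prop:product}
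Let $\pi\colon E\to E''$ be a quotient, and $K=\ker\pi_\lin$. There is an isomorphism $E\cong K\oplus E''$ taking $\pi$ to the second projection. Consequently, $\V_\pi$ is a graded Lie subalgebra bundle with $\V_\pi^+=\P^+\V_\pi$, and the fibers of $\pi$ are the $H_\pi$-orbits.
\end{proposition}
\begin{proof}
Since $\pi_\lin$ is onto, $K$ is a graded subbundle of $E=E_\lin$. Choose a graded linear projection $q\colon E\to K$. Then $(q,\pi)\colon E\to K\oplus E''$ is an isomorphism by Lemma \ref{lem:ift}. Using \eqref{eq:model} for $K\oplus E''$, we find
\[\V_\pi=\P\otimes K,\qquad \V_\pi^+=\P^+\otimes K=\P^+\V_\pi.\]
The constant vector fields $K\subset\h_\pi$ exponentiate to the translations along $K$, so $H_\pi$ is transitive on each fiber of $\pi$.
\end{proof}

\subsection{Construction of quotients}
Call a graded Lie subalgebra bundle $\h\subset\g$ \emph{admissible} if
\begin{equation}\label{eq:hcond}\h^+=\P^+\h\cap\g.\end{equation}

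\begin{proposition}\label{prop:slice}
Every admissible $\h$ is of the form $\h_\pi$ for a quotient $\pi$.
\end{proposition}
\begin{proof}
In each degree, the left side of \eqref{eq:hcond} is the kernel of a vector bundle map (evaluation), and the right side is the image of one (multiplication). Its dimension is thus both upper and lower semicontinuous on $M$, and $\h^+$ is a subbundle. Choose graded complements
\[\h=S\oplus\h^+,\qquad E=\ev(S)\oplus F,\]
noting that $\ev$ is injective on $S$. The morphism
\[\Phi\colon S\oplus F\to E,\qquad (X,y)\mapsto\exp(X)\cdot y\]
has the invertible linear approximation $(X,y)\mapsto y-\ev(X)$. By Lemma \ref{lem:ift} it is an isomorphism, and so
\[\pi=\on{pr}_F\circ\,\Phi^{-1}\colon E\to F\]
is a quotient.

By \eqref{eq:hcond} we have $\h\subset S+\P^+\h$, hence $\h\subset\P S$ by Lemma \ref{lem:nakayama}. Therefore $\h(x)=S(x)$ for all $x\in E$. The fiber of $\pi$ over $y\in F_m$ is parametrized by $\Phi(\cdot,y)$. This map factors through the orbit map $H_m\to E_m,\ h\mapsto h\cdot y$, whose differential at $h$ has image $\h(h\cdot y)$. It follows that
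\begin{equation}\label{eq:count}\ker T_x\pi\subset\h(x)=S(x)\qquad\text{for all }x\in E.\end{equation}
The left side has dimension $\on{rank}S$, and the right side has at most this dimension. So equality holds, and $\h\subset\V_\pi$.

Along $M$, \eqref{eq:count} gives $\ev(\V_\pi)\subset\ev(\h)$. Hence $\V_\pi=\h+\V_\pi^+=\h+\P^+\V_\pi$, by Proposition \ref{prop:product}. Lemma \ref{lem:nakayama} now shows $\V_\pi=\P\h=\h+\P^+\h$, and intersecting with $\g$ gives $\h_\pi=\h+(\P^+\h\cap\g)=\h$.
\end{proof}

The elements of $S$ are not required to commute, or even to form a subalgebra. This is why $S$ can be chosen over all of $M$ at once.

\subsection{The classification}
The next statement contains Theorem B.

\begin{theorem}\label{th:main}
The maps $\pi\mapsto\L=\V_\pi$ and $\L\mapsto\h=\L\cap\g$ are bijections between
\begin{enumerate}
\item[(a)] quotients $\pi\colon E\to E''$;
\item[(b)] graded Lie subalgebra bundles $\L\subset\V$ with $\P\L\subset\L$ and $\L^+=\P^+\L$;
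\item[(c)] admissible graded Lie subalgebra bundles $\h\subset\g$.
\end{enumerate}
With $H=\exp\h$, one has $E''=E/H$, and the kernel of $\pi$ is $H\cdot M$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:product}, the first map takes (a) to (b), and the fibers of $\pi$ are the $H$-orbits. This proves the last sentence, and shows that $\pi\mapsto\h_\pi$ is injective.

Let $\L$ be as in (b), and $\h=\L\cap\g$. If $j>0$ and $j+l<0$, then $l<0$. Hence
\[\h^+=\P^+\L\cap\g=\P^+\h\cap\g,\]
so $\h$ is admissible. Since $E_\lin$ is negatively graded, $\ev$ vanishes on $\V^k$ unless $k<0$. Thus $\L=\h+\L^+=\h+\P^+\L$, and $\L=\P\h$ by Lemma \ref{lem:nakayama}. The second map is therefore an injection from (b) to (c).

The composition is surjective by Proposition \ref{prop:slice}, so both maps are bijections.
\end{proof}

\subsection{Towers of affine bundles}
The product decomposition also yields \cite[Proposition 2.17 and Theorem 3.5]{mei}.

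\begin{corollary}
Every quotient $\pi\colon E\to E''$ has a right inverse that is a morphism. Furthermore, $\pi$ factors as $E\to E_1\to\cdots\to E''$, where each arrow is the quotient by a free and proper action of a vector bundle. For the first arrow one may use the action of $\h_\pi^{-i}$, for any $i$ that is maximal with $\h_\pi^{-i}\neq0$.
\end{corollary}
\begin{proof}
Write $E=K\oplus E''$ as in Proposition \ref{prop:product}. The inclusion of $E''$ is a right inverse. Since $K\subset\h_\pi\subset\P\otimes K$, maximality of $i$ gives $\h_\pi^{-i}=K^{-i}$. This bundle acts by translations, with quotient $E_1=(K/K^{-i})\oplus E''$. Repeat until $K$ is exhausted.
\end{proof}

\section{Double vector bundles}\label{sec:dvb}

\subsection{The Lie algebra bundle}
Write a double vector bundle as $D=A\oplus B\oplus C$, with $\kappa_t(a,b,c)=(t_1a,t_2b,t_1t_2c)$. By \eqref{eq:model}, the components of $\g$ in degrees $(-1,0),(0,-1),(-1,-1)$ are
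\[\wh{A}=A\oplus(B^*\otimes C),\qquad\wh{B}=B\oplus(A^*\otimes C),\qquad C,\]
and there are no others (compare \cite[Section 4.2]{mei}). The elements $(a_1,\omega)\in\wh{A}$, $(b_1,\nu)\in\wh{B}$, $c_1\in C$ are the vector fields whose values at $(a,b,c)$ are
\begin{equation}\label{eq:fields}(a_1,0,\omega(b)),\qquad(0,b_1,\nu(a)),\qquad(0,0,c_1).\end{equation}
The only non-trivial bracket is
\begin{equation}\label{eq:bracket}[(a_1,\omega),(b_1,\nu)]=\nu(a_1)-\omega(b_1)\in C.\end{equation}
For $\h=\wh{A}'\oplus\wh{B}'\oplus C'$ we read off
\[\g^+=(B^*\otimes C)\oplus(A^*\otimes C),\qquad \P^+\h\cap\g=(B^*\otimes C')\oplus(A^*\otimes C').\]
So \eqref{eq:hcond} becomes \eqref{eq:dvbcond}, and Theorem A follows from Theorem \ref{th:main}. The rest of this section gives a direct proof, independent of Section \ref{sec:quot}.

\subsection{A formula for quotient maps}
Subbundles $A'\subset A$, $B'\subset B$, $C'\subset C$ and a bundle map $\psi\colon A\otimes B\to C/C'$ define a quotient
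\begin{equation}\label{eq:formula}
\pi_\psi\colon D\to A/A'\oplus B/B'\oplus C/C',\qquad(a,b,c)\mapsto\big([a],[b],[c]-\psi(a,b)\big).
\end{equation}

\begin{lemma}\label{lem:normal}
Let $\pi\colon D\to D''$ be a surjective morphism of double vector bundles whose kernel $D'$ is a double subvector bundle. (This holds for every quotient.) Then $\pi$ is of the form \eqref{eq:formula}, up to isomorphism of the target.
\end{lemma}
\begin{proof}
Write $D''=A''\oplus B''\oplus C''$. By homogeneity,
\[\pi(a,b,c)=(\alpha(a),\beta(b),\gamma(c)-\psi(a,b))\]
with $\alpha,\beta,\gamma$ linear and $\psi$ bilinear. Let $A',B',C'$ be the kernels of $\alpha,\beta,\gamma$. It suffices to show that these three maps are onto. Surjectivity of $\pi$ gives this for $\alpha$ and $\beta$, and also gives $C''=\gamma(C)+\psi(A'\otimes B')$. The double vector bundle $D'$ has side bundles $A',B'$, so it surjects onto $A'\times_MB'$. This says that $\psi(A'\otimes B')\subset\gamma(C)$, so $\gamma$ is onto.
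\end{proof}

\subsection{Direct proof of Theorem A}
Applying the differential of \eqref{eq:formula} to the vector fields \eqref{eq:fields}, we see that $\h_{\pi_\psi}$ is the sum of $C'$ and
\begin{equation}\label{eq:graphs}
\begin{split}
&\{(a_1,\omega)\in\wh{A}\colon\ a_1\in A',\ [\omega(\cdot)]=\psi(a_1,\cdot)\},\\
&\{(b_1,\nu)\in\wh{B}\colon\ b_1\in B',\ [\nu(\cdot)]=\psi(\cdot,b_1)\}.
\end{split}
\end{equation}
These are extensions of $A'$ by $B^*\otimes C'$ and of $B'$ by $A^*\otimes C'$, so $\h_{\pi_\psi}$ is a Lie subalgebra bundle satisfying \eqref{eq:dvbcond}.

Given two points in a fiber of $\pi_\psi$, we can move the first by flows of the vector fields \eqref{eq:graphs} until its $A$- and $B$-components agree with those of the second. The points then differ by an element of $C'$. Hence the fibers are the $H_{\pi_\psi}$-orbits. By Lemma \ref{lem:normal}, this proves $D''=D/H$ and $D'=H\cdot M$ for every quotient, and shows that $\pi\mapsto\h_\pi$ is injective.

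Conversely, let $\h=\wh{A}'\oplus\wh{B}'\oplus C'$ be a Lie subalgebra bundle satisfying \eqref{eq:dvbcond}. The projections $\wh{A}'\to A$ and $\wh{B}'\to B$ have kernels $B^*\otimes C'$ and $A^*\otimes C'$. So their images $A',B'$ are subbundles, and there are well-defined bundle maps
\begin{align*}
A'\otimes B&\to C/C', & a_1\otimes b&\mapsto[\omega(b)]\quad\text{for }(a_1,\omega)\in\wh{A}',\\
A\otimes B'&\to C/C', & a\otimes b_1&\mapsto[\nu(a)]\quad\text{for }(b_1,\nu)\in\wh{B}'.
\end{align*}
By \eqref{eq:bracket}, the condition $[\wh{A}',\wh{B}']\subset C'$ says exactly that they agree on $A'\otimes B'$, the intersection of their domains. They therefore define a map on the subbundle $A'\otimes B+A\otimes B'$, which we extend to $\psi\colon A\otimes B\to C/C'$. By construction, $\wh{A}'$ and $\wh{B}'$ are contained in the bundles \eqref{eq:graphs}, and they have the same ranks. Thus $\h=\h_{\pi_\psi}$.\qed

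\begin{remark}
For fixed $A',B',C'$, the proof shows that $\pi_\psi$ depends precisely on the restriction of $\psi$ to $A'\otimes B+A\otimes B'$, while its kernel records only the restriction to $A'\otimes B'$. Hence the quotients having the same kernel as a given one form an affine space over the sections of
\[\Hom\big((A'\otimes B/B')\oplus(A/A'\otimes B'),\ C/C'\big).\]
\end{remark}

\begin{remark}
Closure under brackets does not follow from \eqref{eq:dvbcond}. Take $A=B=C=\R$ over a point, with $\wh{A}'=\R(\partial_a+b\,\partial_c)$, $\wh{B}'=\R\,\partial_b$ and $C'=0$. Then \eqref{eq:dvbcond} holds, but $[\wh{A}',\wh{B}']=C$. This corrects the remark following Theorem 4.2 in \cite{mei}. The theorem itself assumes closure under brackets and is not affected.
\end{remark}

\end{document}
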